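# Testing for a Fixed Matching Minor in General Graphs in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matching minors are the containment relation adapted to graphs with perfect matchings. The basic algorithmic question about them is whether a given graph contains a fixed graph $H$ as a matching minor. Previous results restrict $H$, the input graph, or both.

We give a deterministic algorithm with running time $2^{O(\sqrt n\log^4 n)}$ for every fixed $H$ and all graphs on $n$ vertices. The same bound holds for finding $k$ disjoint paths with prescribed ends and parities whose deletion leaves a graph with a perfect matching. We show that perfect matching width of order $\sqrt n\log^3 n$ forces an analogue of a clique minor, and that paths can be rerouted through this structure even when the graph is not bipartite.

## 1 Introduction

The main algorithmic result of the Graph Minors series is that disjoint paths, and hence fixed minors, can be found in polynomial time [21]. A counterpart for *matching minors* would be of similar use in matching theory. For instance, a bipartite graph is Pfaffian exactly when it excludes $K_{3,3}$ as a matching minor [14]. Recognising this one pattern took the structure theorem of McCuaig [17] and of Robertson, Seymour and Thomas [22].

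Norine [18] proposed *perfect matching width* as the starting point of a general theory. Hatzel, Rabinovich and Wiederrecht [9] related it to directed treewidth and obtained a grid theorem for bipartite graphs. Giannopoulou, Kreutzer and Wiederrecht [7] deduced that a fixed planar bipartite matching covered graph can be detected in bipartite graphs in polynomial time. Giannopoulou and Wiederrecht [8] added a two paths theorem and a flat wall theorem. These results depend on the translation of bipartite graphs into digraphs.

Much less is known without this translation. Pfaffian graphs have recently been recognised in randomised polynomial time by Pant and Singh [19], using a polynomial identity for the signs of perfect matchings. For matching minors, Kothari and Murty [13] characterised the planar graphs excluding $K_4$ or the triangular prism. The non-planar cases of even these two patterns have been posed as open problems (see [12, 16]). We know of no subexponential algorithm for an arbitrary fixed pattern in general graphs.

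**Contribution.** We show that every fixed matching minor can be detected in arbitrary graphs in deterministic time $2^{O(\sqrt n\log^4 n)}$ (Theorem 4.8). The same holds for conformal minors and for the matching version of the $k$ disjoint paths problem with parity constraints (Theorem 4.7). We do not reach polynomial time, which remains the natural goal.

The proof has two parts. In Section 3 we show that a graph either has perfect matching width $O(\sqrt n\log^3 n)$ or contains a large *frame*, a model of a complete digraph made of alternating paths. This is an analogue of the separator theorems of Alon, Seymour and Thomas [1] and of Plotkin, Rao and Smith [20]. In place of breadth first search we differentiate the inverse of the Tutte matrix. The last step, sampling from a family of low congestion, follows an idea from [2] and [11].

In Section 4 we route paths through a frame. The models here are the treatment of clique minors in [21] and the dichotomy between odd clique minors and nearly bipartite graphs in [6, 10]. The path-matching formula [3, 5] replaces Menger's theorem. It is essential that the perfect matching may change: for a prescribed matching, the problem contains the NP-complete two paths problem for digraphs [4].

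## 2 Preliminaries

Graphs are finite and simple. We write $V=V(G)$, $n=|V|$, and $\delta(Z)$ for the set of edges with exactly one end in $Z$. For a set $F$ of edges, $V(F)$ is the set of their ends. A matching *exposes* the vertices it does not cover.

A subgraph is *conformal* if deleting its vertices leaves a graph with a perfect matching. For a matching $M$, it is *$M$-conformal* if $M$ contains a perfect matching of it. A connected graph with at least one edge is *matching covered* if each edge lies in a perfect matching. An $M$-conformal matching covered subgraph is called a *link*. The union of two intersecting links is a link.

The *porosity* of $Z$ is the maximum number of edges of a perfect matching in $\delta(Z)$. A *perfect matching decomposition* is a cubic tree whose leaves are the vertices of $G$. Each of its edges defines a cut of $G$. The *perfect matching width* is the minimum, over all such trees, of the largest porosity of one of these cuts.

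To *bicontract* a vertex of degree two is to contract both its edges and discard loops and parallel edges. A graph $H$ is a *matching minor* of $G$ if it arises from a conformal subgraph by bicontractions. It is a *conformal minor* if $G$ has a conformal *bisubdivision* of $H$, that is, a subdivision in which every edge becomes a path of odd length.

We use the Tutte–Berge formula and two further facts from [15].

- Any two edges of a matching covered graph lie on a common conformal cycle (Little).
- Let $O$ be the set of vertices exposed by some maximum matching, and let $X$ be the set of their neighbours outside $O$. The components of $G[O]$ are factor-critical. Every maximum matching is near-perfect on each of them and matches $X$ into distinct components. The vertices of $O$ are the ends of the even alternating paths that start at exposed vertices (Gallai and Edmonds).

We also use the minimax theorem, and the fact that large bipartite graphs of positive density contain large complete bipartite subgraphs.

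**Definition 2.1 (Barrier).** A *barrier* is a pair $(X,\mathcal O)$, where $X\subseteq V$ and $\mathcal O$ is a set of odd components of $G-X$. Its *surplus* is $|X|-|\mathcal O|$. Its *border* is the set of edges that meet $X$ but no member of $\mathcal O$. It *separates* $I$ from $J$ if no component of $G-X$ meets both sets and no member of $\mathcal O$ meets either.

If a matching exposes $d$ vertices, it joins all but at most $d$ members of $\mathcal O$ to $X$. Hence the surplus $\sigma$ is at least $-d$, and

$$\text{the matching has at most }\sigma+d\text{ edges in the border.}\tag{1}$$

The *Tutte matrix* $A$ has entries $A[a,b]=-A[b,a]=x_{ab}$ for the edges $ab$, and zeros elsewhere. We work over the field $\mathbb Q(x)$.

**Theorem 2.2 (Cunningham and Geelen [3]; Frank and Szegő [5]).** *Let $R,T,P$ partition $V$. The rank of $A[R\cup T,R\cup P]$ is $|R|$ plus the minimum surplus of a barrier separating $T$ from $P$. If $|T|=|P|$, the matrix is nonsingular exactly when there are $|T|$ disjoint $T$–$P$ paths with conformal union. The rank and the paths can be computed in deterministic polynomial time.*

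An optimal barrier can be computed as well, since a vertex lies in some optimal $X$ exactly when its deletion lowers the minimum.

If $G$ has a perfect matching, let $B=A^{-1}$. The identity $\operatorname{rank}B[I,J]=\operatorname{rank}A[V\setminus J,V\setminus I]+|I|+|J|-n$ gives

$$\operatorname{rank}B[I,J]=\text{minimum surplus of a barrier separating }I\text{ from }J.\tag{2}$$

We identify an edge $f$ with the ordered pair of its ends. With $\partial_f=\partial/\partial x_f$ and $\Lambda=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ we have

$$\partial_fB=-B[V,f]\,\Lambda\,B[f,V],\qquad\text{so}\qquad \partial_fB[p,q]=\pm\det B[\{p,q\},f].\tag{3}$$

## 3 Perfect Matching Width and Frames

We begin with the structure that takes the place of a clique minor.

**Definition 3.1 (Frame).** Let $M$ be a matching. A *frame of order $t$* has $t$ *nodes* and consists of the following $M$-alternating paths.

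- For each ordered pair $(i,j)$ of distinct nodes there is an *arc*, whose first and last edges are not in $M$. Its ends are a *tail* at $i$ and a *head* at $j$.
- If two arcs share only the node $j$, one with a head and one with a tail there, these two ends are joined by a *turn at $j$*, whose first and last edges are in $M$.

Turns at different nodes are disjoint. The interior of an arc is disjoint from all turns and all other arcs.

In an *odd frame* the nodes are also paired up by *twisted arcs*, subject to the same rules. Half of these have two tails and half have two heads. The other arcs are *ordinary*.

A path of arcs, or a cycle of at least three arcs, *lifts* to an alternating path or cycle if it uses one head and one tail at each inner node. Node-disjoint lifts are disjoint. For a set $J$ of nodes, $\langle J\rangle$ is the union of the arcs within $J$ and the turns between them. It is $M$-conformal when $|J|\ge3$. Any given vertex can be avoided by discarding one node, or four nodes in an odd frame.

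A frame is *anchored* if, for every $c$, each set of fewer than $\sqrt n$ vertices that meets $2c$ node-disjoint lifted cycles has porosity at least $c$. This property will guarantee progress in our algorithm.

We find an anchored frame in three steps. In the first two, $M$ is a perfect matching of $G$.

### 3.1 Unbreakable Sets

Fix an integer $m\ge2$ and put
$$N=320m,\qquad \varepsilon=6^{-81},\qquad q=\lceil2\varepsilon^{-1}\ln n\rceil,\qquad r=q(2N+1)+3 .$$
Let $S\subseteq V$ with $|S|\ge2$. A component is *big* if it contains more than half of $S$. Let $D(I,J)$ be the border of a fixed optimal barrier in (2).

Let $c$ be a row vector whose support $I(c)$ has size at most $r$. Let $J(c)$ be the zero set of $cB$, and put $D(c)=D(I(c),J(c))$. We call $c$ *thin* if $c=0$, or if $G-D(c)$ has a big component contained in $J(c)$.

For $|I|<r$, let $a_1,\dots,a_p$ be the vertices $a\notin I$ for which some thin $c$ satisfies $a\in I(c)\subseteq I+a$. Choose such vectors $c_1,\dots,c_p$, and for $0\le j\le p$ put
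$$I_j=I\cup\{a_1,\dots,a_j\},\qquad J_j=V\cap J(c_1)\cap\dots\cap J(c_j).$$
Then $\operatorname{rank}B[I_j,J_j]\le|I|$. Write $\Phi(I)=I_p$ and $D_I=D(I_p,J_p)$.

The *basic sets* are the sets $D(c)$, with *cost* $|I(c)|+1$, and the sets $D(I_j,J_j)$, with cost $|I|+1$. Those of cost $s$ can be listed in time $n^{O(s)}$. Indeed, $J(c)$ is a flat of the column matroid of $B[I(c),V]$, and a flat $J$ comes from a vector with support $I$ exactly when every row of $B[I,J]$ depends on the others.

We call $S$ *unbreakable* if $G-D$ has a big component $\beta(D)$ for every union $D$ of basic sets of total cost at most $4r$. Note that $\beta(D\cup D')\subseteq\beta(D)\cap\beta(D')$, and that a big component has an edge.

**Lemma 3.2.** *If some set is unbreakable, there is a matching $U$ with $160m\le|U|\le320m$ such that*
$$\operatorname{rank}B[V(F),V(F')]=2|F|\tag{4}$$
*for all disjoint $F,F'\subseteq U$ with $|F|\le2m$ and $|F'|\ge8m$.*

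*Proof.* Suppose that an edge of $\beta(D(I,J))$ has both ends in $J$. It meets no member of $\mathcal O$ and is not in the border, so it avoids $X$. Thus $\beta(D(I,J))$ is a component of $G-X$ that meets $J$, and it avoids $I$. Adding it to $J$ does not raise the rank in (2). So every combination of the rows $I$ that vanishes on $J$ vanishes on this component.

This has three consequences.

1. If $c$ is not thin, no edge of $\beta(D(c))$ lies inside $J(c)$.
2. A combination $c$ of two thin vectors $c',c''$ is thin if $|I(c)|\le r$. To see this, take an edge of $\beta(D(c)\cup D(c')\cup D(c''))$.
3. The component $\beta(D_I)$ avoids $\Phi(I)$. Indeed, $\beta(D(I_j,J_j))\subseteq J_j\setminus I_j$ by induction, using an edge of $\beta(D(I_j,J_j)\cup D(I_{j-1},J_{j-1})\cup D(c_j))$.

Call an edge $ab$ *free over $I$* if $a,b\notin I$ and every thin vector supported on $I\cup\{a,b\}$ is supported on $I$.

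*Claim.* Let $|I|\le r-3$, and let $c_1,c_2,\dots$ be non-thin vectors of total cost at most $r$. Then some edge is free over $I$ and lies inside no $J(c_i)$.

Let $\beta=\beta(D_I\cup\bigcup_iD(c_i))$. By 1, any free edge of $\beta$ will do, so suppose there is none. By 3, for each edge $ab$ of $\beta$ there is a thin vector on $I\cup\{a,b\}$ that is nonzero at both $a$ and $b$. Fix a vertex $a_0$ of $\beta$. Eliminating along paths, using 2, shows that $V(\beta)\subseteq\Phi(I+a_0)$. This contradicts 3, because $\beta$ meets $\beta(D_{I+a_0})$. The claim follows.

We define two kinds of *obstacle*: the set of edges not free over a set of size at most $2N$, and the set of edges inside $J(c)$ for a non-thin $c$ with $|I(c)|\le2N$. By the claim, no $q$ obstacles cover $E(G)$.

Hence there is a probability distribution $\mu$ on $E(G)$ that gives every obstacle measure at most $\varepsilon$. Otherwise, by minimax, some random obstacle would contain each edge with probability greater than $\varepsilon$. Then $q$ independent copies of it would cover $E(G)$ with positive probability.

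Sample $N$ edges independently from $\mu$. Let $U$ consist of those that are free over the ends of all earlier samples. Then $U$ is a matching, and no nonzero thin vector is supported on $V(U)$. Moreover, $|U|\ge N/2$ with probability at least $1-2\varepsilon$.

Fix the positions of $F$ and $F'$ in the sample, and condition on a matching $F$ that supports no nonzero thin vector. Reveal $F'$ edge by edge. As long as the revealed columns have a nonzero left kernel, the next edge reduces it with probability at least $1-\varepsilon$. If (4) fails, at least $4m$ of these steps fail, which has probability at most $2^N\varepsilon^{4m}$. There are at most $3^N$ choices of positions, and $6^N\varepsilon^{4m}=6^{-4m}$. $\square$

### 3.2 Light Links

Next we show that many pairs of edges of $U$ lie in small links. Put $\lambda=16/m$, $L=(2\log_2m+5)\lambda$ and $\alpha=1/30$. Given weights on $M$, the weight of a link is the total weight of its edges in $M$.

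**Lemma 3.3.** *Let $U$ be as in Lemma 3.2, and let $y\colon M\to\mathbb R_{\ge0}$ have total weight at most $2$. Then at least $\alpha|U|^2$ ordered pairs of edges of $U$ lie in a common link of weight at most $7L$.*

*Proof.* Let $y(v)$ be the weight of the edge of $M$ at $v$. Give the variable $x_{ab}$ weight $0$ if $ab\in M$, and weight $y(a)+y(b)$ otherwise. The least weight of a monomial defines a valuation $\nu$ on $\mathbb Q(x)$. For a matrix, $\nu$ denotes the minimum over its entries.

We have $\nu(\det A)=0$, and the monomials of a minor of $A$ are multigraphs of maximum degree at most two. So every nonzero minor of $B$ has valuation in $[0,8]$.

Discard the edges $ab\in U$ with $y(a)+y(b)>\lambda$. There are at most $m/4$ of them. For every remaining edge $f$, the operator $\partial_f$ lowers valuations by at most $\lambda$.

*Pruning.* A family of vectors is *unimodular* if its entries have nonnegative valuation and some maximal minor has valuation $0$. Say that $F$ *fades* on $F'$ if there is a unimodular family of at least $|F|/2$ vectors $c$, supported on $V(F)$, such that each $cB$ has valuation greater than $\lambda$ on $V(F')$.

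If $m\le|F|\le2m$, then $F$ cannot fade on a disjoint $F'$ with $|F'|\ge8m$. Otherwise, completing the family to a unimodular basis shows that all maximal minors of $B[V(F),V(F')]$ have valuation greater than $\lambda m/2=8$. They would all vanish, contrary to (4).

Let $U'$ be the current set of edges. While there are $\emptyset\ne F\subseteq F^*\subseteq U'$ with $|F|\le m$ and $|F^*|\le2|F|$ such that $F$ fades on $U'\setminus F^*$, delete $F^*$. The union of the sets $F$ fades on what remains, so its size never reaches $m$. The process therefore ends with $|U'|\ge155m$.

*Growth.* We claim that for every $e\in U'$ and every unimodular vector $c$ on $e$,
$$\nu(cB[e,f])\le L\quad\text{for all but at most }8m\text{ edges }f\in U'.\tag{5}$$
Scale $c$ so that one entry is $1$, and let the other entry be at the vertex $b$. Put $v=cB$ and $F_j=\{f\in U':\nu(v[f])\le(2j+1)\lambda\}$. Since $\{e\}$ cannot be pruned, $|F_0|\ge2$.

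Let $F\subseteq F_j$ with $2\le|F|\le m$, and let $f\in F$. By (3), $\partial_fv$ is a multiple of $B[b,V]$ minus $v[f]\Lambda B[f,V]$. On $V(U'\setminus F_{j+1})$ it has valuation greater than $(2j+2)\lambda$. Divide by an entry of $v[f]$ of least valuation. We obtain a unimodular vector $c_f$ on $f$ and a scalar $\gamma_f$ such that $c_fB-\gamma_fB[b,V]$ has valuation greater than $\lambda$ on that set.

Now eliminate $B[b,V]$, using an $f$ with $\nu(\gamma_f)$ least. This leaves a unimodular family of $|F|-1$ vectors, so $F$ fades on $U'\setminus F_{j+1}$. Hence $|F_{j+1}|>2|F|$, and if $|F|=m$ then $|U'\setminus F_{j+1}|<8m$. This proves (5).

*Triangles.* Call a pair $e,f$ *good* if $\nu(\det B[e,f])\le5L$. Pivoting on an entry $s_{ef}$ of least valuation, write
$$B[e,f]=s_{ef}\,p_{ef}\,p_{fe}^{\mathsf T}+R_{ef}.$$
Here $p_{ef}$ and $p_{fe}$ are unimodular columns, and the only possibly nonzero entry of $R_{ef}$ is $\pm\det B[e,f]/s_{ef}$. If $B[e,f]=0$, choose the columns arbitrarily and let $R_{ef}=0$.

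By (5), at least half of all ordered triples of distinct $e,f,g\in U'$ satisfy $\nu(p_{ef}^{\mathsf T}\Lambda B[e,g])\le L$ and its two cyclic shifts. Suppose that such a triple contains no good pair. Its three pivots have valuation at most $L$, so its three error terms have valuation greater than $4L$. By (3),
$$\partial_g\det B[e,f]=\pm\operatorname{tr}\big(\Lambda B[f,e]\,\Lambda B[e,g]\,\Lambda B[g,f]\big).$$
Up to sign and terms of valuation greater than $4L$, this is the product of $s_{eg}\,p_{ef}^{\mathsf T}\Lambda p_{eg}$ and its two cyclic shifts. Its valuation is thus at most $3L$, whereas the left side has valuation greater than $5L-\lambda$. This contradiction shows that at least a sixth of the pairs in $U'$ are good, which gives at least $\alpha|U|^2$ ordered pairs.

For a good pair, the minor of $A$ complementary to $B[e,f]$ has a monomial of weight at most $5L$. Take the edges of $M$ that meet $e$, $f$, or a non-$M$ edge of this monomial. They have weight at most $7L$. Let $G'$ be the subgraph induced by their ends.

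Setting all variables outside $G'\cup M$ to zero preserves the monomial. So (3) gives $\partial_e\partial_f\log\operatorname{Pf}A_{G'}\neq0$. The Pfaffian factors over the components of the union of all perfect matchings of $G'$. Hence $e$ and $f$ lie in the same component, and this component is the required link. $\square$

### 3.3 From Links to Frames

A *web of order $h$* is a family of links indexed by the edges of $K_{h,h}$, such that two links intersect exactly when their edges do. In the following lemma $M$ need not be perfect.

**Lemma 3.4.** *For every $t$ there is an $h$ such that, given a web of order $h$, one finds in polynomial time a frame of order $t$ on its vertices. Every set meeting $2c$ node-disjoint lifted cycles of this frame meets $c$ disjoint links of the web.*

*Proof.* Choose many *centres* on each side of $K_{h,h}$. For each ordered pair $(u,v)$ of centres on opposite sides, choose a private path of length three, and let $W_{uv}$ be the link of its middle edge. Let $C_u$ be the union of the links of the chosen edges at $u$, and fix an edge $e_u\in M$ of $C_u$. The *cells*
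$$N_u=V(C_u)\cup\bigcup_v\big(V(W_{uv})\setminus V(C_v)\big)$$
are disjoint and $M$-conformal.

Let $B_u$ be the inverse Tutte matrix of $G[N_u]$. If the vector $B_u[e_u,p]$ is nonzero, call its direction the *colour* of $p$. By Little's theorem, every vertex of $C_u$ has a colour. If $p$ and $p'$ have different colours, then $B_u[p,p']\neq0$ by (3). In that case they are joined in $N_u$ by an alternating path whose first and last edges are in $M$.

Consider the graph induced by the link $C_u\cup W_{uv}\cup C_v$. It has a conformal cycle through $e_u$ and $e_v$. By Theorem 2.2, the block $[e_u,e_v]$ of its inverse Tutte matrix has rank two. Let $Y$ be the set of its vertices outside $C_v$. By block inversion, the rows $e_u$ of $A[Y,Y]^{-1}A[Y,C_v]$ are independent.

Independence survives passing from $Y$ to $N_u$, as one sees by setting variables to zero. So there are two edges between $N_u$ and $N_v$, with all ends coloured, whose colours in $N_u$ differ. The same argument for $W_{vu}$ gives two whose colours in $N_v$ differ. Among these four edges, two differ in colour at both ends.

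In each cell, label each colour "head" or "tail" at random. With probability at least $1/8$, a given pair of opposite cells has an edge from a tail to a head in each direction. For some labelling these pairs therefore contain a $K_{t,t^2}$. Use its $t$ cells as nodes, and route each arc through a private cell on the other side. This gives the frame.

Node-disjoint lifted cycles use different cells. For each cell met by the given set, choose one of its defining links that is met. A chosen link intersects at most one other chosen link, which proves the last assertion. $\square$

**Theorem 3.5.** *For every $t$ there is an algorithm which, given a graph with a perfect matching $M$, finds in time $2^{O(\sqrt n\log^3n)}$ either*

1. *an anchored frame of order $t$, or*
2. *a perfect matching decomposition such that every matching exposing $d$ vertices has $O((d+1)\sqrt n\log^3n)$ edges in each of its cuts.*

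*Proof.* Put $m=\lceil C\sqrt n\log n\rceil$ for a large constant $C=C(t)$. Then $r=O(\sqrt n\log^2n)$.

Start with $S=V$. If some admissible union $D$ of basic sets leaves no big component, split $S$ along the components of $G-D$. Recurse on the parts and join their trees one after another. If this always succeeds, the recursion has depth at most $\log_2n$. Each cut then lies in a union of basic sets of total cost $O(r\log n)$, and (1) gives the second outcome.

Otherwise Lemma 3.2 provides $U$. In particular $m\le n$ and $L=O(1/(C\sqrt n))$. It suffices to prove that there is an anchored frame with $O(\sqrt n)$ vertices, since it can then be found and checked by exhaustive search.

A *strategy* assigns to at least $\alpha|U|^2$ ordered pairs a link that contains the pair and has at most $7Ln$ edges of $M$. It assigns the empty set to all other pairs. Apply Lemma 3.3 to $y+1/n$ for each probability distribution $y$ on $M$. By minimax, there is a random strategy such that the set assigned to a uniformly random pair contains any given edge of $M$ with probability at most $7L$.

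A *trial* at a pair draws a fresh strategy and returns the set assigned to that pair. Trials at two independent random pairs intersect with probability at most $\rho=49L^2n=O(C^{-2})$. Call $e$ *rich* if a trial at $(e,f)$, with $f$ random, is nonempty with probability at least $\alpha/2$.

For a large constant $s$, sample $e_i,f_i,f_i'\in U$ independently for $1\le i\le s$. Run trials $W_{ij}$ at $(e_i,f_j)$ and $W_i'$ at $(e_i,f_i')$. A *clash* is an intersection of two trials that share no sample. The probability of a clash is at most $4s^4\rho$.

With probability at least $\alpha/4$, at least $\alpha s^2/4$ pairs $(i,j)$ have $e_i$ rich and $W_{ij}$ nonempty. So we can fix such an outcome of the $e_i,f_j,W_{ij}$ for which the conditional probability of a clash is at most $16s^4\rho/\alpha$. For large $C$ this is less than $(\alpha/4)^s$. A complete bipartite subgraph of these pairs gives a web, and Lemma 3.4 gives a frame with $O(\sqrt n)$ vertices.

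Let $|Z|<\sqrt n$, and note that $\sqrt n\le\alpha|U|/4$. With probability at least $(\alpha/4)^s$, the trial $W_i'$ is nonempty and $f_i'$ avoids $Z$ for every rich $e_i$. So this can happen without a clash. If $Z$ meets $c$ disjoint links $W_{ij}$ of the web, the links $W_{ij}\cup W_i'$ are then disjoint, and each has an edge in $\delta(Z)$. Thus $Z$ has porosity at least $c$, and the frame is anchored. $\square$

## 4 Conformal Linkages

An instance of the *conformal linkage problem* is a graph $G$ with a set $T$ of $2k$ *terminals*, grouped into pairs, and a parity for each pair. A *solution* consists of disjoint paths joining the pairs, with lengths of the given parities, and a perfect matching of the remaining vertices.

We first describe how a frame can lie relative to a barrier. We then use a frame to solve part of an instance, and finally assemble the algorithm.

### 4.1 Frames and Barriers

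Let $M$ expose at most $d$ vertices, and let $(X,\mathcal O)$ have surplus at most $\sigma$. A member of $\mathcal O$ is *normal* if $M$ covers it and exactly one edge of $M$, its *stem*, leaves it. A *guard* is a vertex of $X$ that is on no stem. The *zone* is the union of the normal components and their stems.

A covered member of $\mathcal O$ that is not normal is matched to at least three vertices of $X$. Hence there are at most $2(\sigma+d)$ guards. Put $g=2(\sigma+d)+8$.

**Observation 4.1.** *Follow an alternating path or cycle without guards, starting from a vertex of $X$ along its edge in $M$. Then it stays in the zone, enters each component through its stem, and enters each vertex of $X$ through an edge outside $M$.*

A guard *spoils* a node if it lies on a turn at that node. A guard in the interior of an arc spoils one chosen node of that arc. A component of $G-X$ is *principal* if it contains $\langle J\rangle$ for a set $J$ missing at most $g$ nodes. The barrier *splits* the frame if no component contains $\langle J\rangle$ with $|J|=g$.

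**Lemma 4.2.** *Let the frame have order at least $10g$. Then either there is a principal component or the barrier splits the frame, but not both. In the second case:*

1. *every lifted cycle of ordinary arcs on at least four unspoiled nodes meets $X$, lies in the zone, and contains the stem of each component it meets;*
2. *the frame is not odd.*

*Proof.* We use unspoiled nodes only. A *bend* is the lift of a path of two arcs.

Suppose that a component $K$ contains two node-disjoint ordinary arcs. Two node-disjoint bends on other nodes extend to disjoint lifted cycles, one through each of these arcs. If neither bend were inside $K$, both cycles would contain the stem of $K$, by Observation 4.1. So after discarding at most seven more nodes, all bends lie in $K$, and $K$ is principal.

Otherwise the barrier splits the frame, and statement 1 follows from Observation 4.1. Take two node-disjoint ordinary bends, each containing a stem. They lie on a lifted cycle that traverses both forwards. In an odd frame they also lie on one that traverses just one of them forwards. One of these two cycles would contradict Observation 4.1. $\square$

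We shall delete parts of a frame in the following form. Take a set $J$ of nodes. For some $i\in J$ choose one ordinary arc between $i$ and a private node outside $J$, and call its end at $i$ a *port*. The *board* $\Gamma$ is the vertex set of $\langle J\rangle$ together with the turns between the chosen arcs and the arcs within $J$. It is $M$-conformal, and the frame on the nodes outside $J$ lies in $G-\Gamma$.

The next lemma says that either we can control parities, or the surroundings of the frame are nearly bipartite once factor-critical sets are contracted.

**Lemma 4.3.** *Fix $a$ and $d$, and put $\sigma=6a+2d$. Given a matching $M$ exposing at most $d$ vertices and a frame of sufficiently large order, one finds in polynomial time either*

1. *a matching with the same exposed vertices and an odd frame of order $4a$ for it, whose ordinary part belongs to the given frame, or*
2. *a barrier of $G$ that splits the frame, has surplus at most $\sigma$, and has only factor-critical members.*

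*Proof.* Choose many disjoint *blocks* of at least $10g$ nodes. Each block contains a board with many head ports, many tail ports and $2a$ further nodes. It also contains, for each port, the outer node of its arc and one more private node.

*Step 1: a single board $\Gamma$.* Add the head ports to $G-\Gamma$, as exposed vertices. Look for $a$ disjoint augmenting paths between them, and augment. Delete the $2a$ ports used and their new partners. Then add the tail ports in place of the head ports, and look for $2a$ disjoint augmenting paths between these.

Suppose that both searches succeed. Keep $a$ of the last paths as twisted arcs with two tails. Give each of the other $a$ paths $Q$ two of the used head ports, $p$ and $p'$. Switch the matching along $Q$ and along lifted paths in $\Gamma$ from $p$ and $p'$ to the two ends of $Q$. Together with the first augmentations, this gives a matching $M'$ of $G$ with the same exposed vertices as $M$.

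Instead of making these three switches for $Q$, we could switch along lifted paths from $p$ and $p'$ to heads $z$ and $z'$ at two of the further nodes. The symmetric difference of the two choices contains an $M'$-alternating $z$–$z'$ path. This path is a twisted arc with two heads. The $a$ arcs obtained are disjoint from each other and from the ordinary frame on the nodes we keep, except at their ends. This is the first outcome.

Suppose instead that a search fails, and let $P$ be its set of ports. The current matching is then within $2a+d$ of maximum. The Tutte–Berge formula gives a set $X$ whose deletion leaves at least $|X|+|P|-4a-2d$ odd components. Remove the ports from $X$, add the deleted partners, and let $\mathcal O$ consist of the odd components without ports. This is a barrier of $G-\Gamma$ with surplus at most $\sigma$. Since its surplus is at least $-d$, at least $|P|-\sigma-d$ of the Tutte–Berge components contain ports.

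This barrier splits the remaining frame. Suppose that $K$ were principal. Take ports from distinct Tutte–Berge components, and follow their arcs and then one more arc each. Many of these disjoint paths contain no guard and end in $K$. At most one reaches $K$ before meeting $X$. By Observation 4.1 all the others use the stem of $K$, which is impossible.

We may thus assume that every block $J_i$ yields a splitting barrier. Deleting both ends of an edge of $M$ does not raise the surplus, so we regard it as a barrier $(X_i,\mathcal O_i)$ of $G-\langle J_i\rangle$. Applying the Gallai–Edmonds theorem inside the members of $\mathcal O_i$ makes them factor-critical without raising the surplus.

*Step 2: the barriers have common vertices.* Each barrier spoils fewer than $g$ nodes. So we can keep many blocks, none of which is spoiled by the barrier of another.

Reserve $3g+1$ node-disjoint lifted cycles on six nodes each, and many spare nodes, outside all blocks. By Observation 4.1, each reserved cycle not spoiled by $X_i$ has an orientation in which the vertices of $X_i$ are left along $M$. By the pigeonhole principle, we may assume that the spoiled cycles and the orientations are the same for all $i$.

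Let $\Omega$ be an unspoiled reserved cycle and $z\in X_1\cap\Omega$. Suppose that $z$ lies in a component $C\in\mathcal O_i$ containing no guard of $X_1$. By Lemma 4.2, a component meets at most one of any two disjoint unspoiled lifted cycles on at least four nodes. Hence $C$ avoids $\langle J_1\rangle$.

For the same reason, $\Omega$ is not covered by $C$ and one component of the barrier $X_1$: three of its arcs lie on disjoint such cycles. Since $C$ has only one stem, $\Omega-C$ is a path, and so this path meets $X_1$.

As $C$ is factor-critical, it contains an alternating path that starts at $z$ along $M$ and continues through the stem. Extend this path backwards along $\Omega-C$. It enters a vertex of $X_1$ along $M$, contrary to Observation 4.1.

Now choose one vertex of $X_1$ on each unspoiled reserved cycle. We have shown that each $X_i$ contains all but at most $g$ of them. By the pigeonhole principle again, many of the $X_i$ contain a common set $Z$ of more than $g$ of these vertices. Any barrier of surplus at most $\sigma$ containing $Z$ has no principal component, and therefore splits the frame.

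*Step 3: a barrier of $G$.* For a set $\mathcal J$ of the remaining blocks, write $\langle\mathcal J\rangle$ for $\langle\bigcup\mathcal J\rangle$. Let $\operatorname{def}(\mathcal J)$ be the number of vertices exposed by a maximum matching of $G-Z-\langle\mathcal J\rangle$. This function is monotone, and for $\mathcal J\neq\emptyset$ it lies between $|Z|-\sigma$ and $|Z|+d$.

Start with $5^{\sigma+d+1}$ blocks, and repeatedly pass to one of five equal groups if its value is smaller. We reach a set $\mathcal J$ with groups $\mathcal J_1,\dots,\mathcal J_5$ that all have the same value as $\mathcal J$. Extend a maximum matching of $G-Z-\langle\mathcal J\rangle$ by $M$ to a matching $M^*$ of $G-Z$. Its restriction to each $G_l=G-Z-\langle\mathcal J_l\rangle$ is maximum.

Let $O_l$ be the set of vertices exposed by some maximum matching of $G_l$. The Gallai–Edmonds barrier of $G_l$, together with $Z$, has surplus at most $\sigma$. It therefore splits the frame on the other four groups. With respect to $M^*$ it has no guards.

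Call a component of $G_l[O_l]$, together with its stem if it has one, a *unit*. Draw an arrow from one unit to another if the first component is adjacent to the barrier vertex of the second. Every unit is reachable from a unit with an exposed vertex.

By Lemma 4.2, a unit meets at most one $\langle\mathcal J_i\rangle$. Moreover, the units meeting $\langle\mathcal J_i\cup\mathcal J_j\rangle$ meet no third group. They form a strongly connected digraph, because the lifted cycles give overlapping closed walks. We can thus shortcut any walk between its first and its last unit that meet a group. So every unit is reached by a walk meeting at most two groups. It follows that each component of $G_l[O_l]$ lies in $O_{l'}$ for all but at most two $l'$.

Put $O=\bigcup_lO_l$. Any two of these components lie in a common $O_{l'}$. Hence the maximal ones are the components of $G[O]$. These are factor-critical, and $M^*$ is near-perfect on each.

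The set $O$ contains all vertices exposed by $M^*$. Let $X$ be the set of its neighbours in $G-Z-O$. Each vertex of $X$ lies in the barrier of some $G_l$, and so is matched into $O$. Thus $G[O]$ has $|X|+\operatorname{def}(\mathcal J)$ components. These components and $X\cup Z$ give the second outcome. $\square$

### 4.2 Routing Through a Frame

We first link the ports of a board to each other.

**Lemma 4.4.** *Let $2k$ ports of a board $\Gamma$ be grouped into pairs. Suppose that $\Gamma$ has sufficiently many nodes without ports.*

1. *If $k$ of the ports are heads, the pairs can be joined by disjoint paths whose union is conformal in $G[\Gamma]$.*
2. *Suppose that these nodes carry sufficiently many twisted arcs of both kinds. Then the pairs can be joined in this way for any ports and any prescribed parities, provided that an even number of the paths are to have even length.*

*Proof.* A head and a tail are joined by a lifted path through a private node. This path is $M$-conformal and has odd length.

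Now consider a pair of heads $p,p'$ and a pair of tails $z,z'$. Take a lifted path from $p$ to $z$ and one from $p'$ to $z'$, both through the same private arc. Switching $M$ along them gives two matchings, which agree on that arc. Their symmetric difference therefore contains a $p$–$p'$ path and a $z$–$z'$ path. Both have even length, and either matching covers the other vertices involved. This proves statement 1.

A detour through a private twisted arc lets a head act as a tail, or conversely. This proves statement 2. $\square$

Give the path edges of a solution weight one, and its matching edges weight two. Each terminal then has weighted degree one, and every other vertex has weighted degree two. An odd set without terminals is left by weight at least two.

**Lemma 4.5.** *Fix $k\ge1$ and $d$. Consider a solvable instance with $k$ pairs, a matching exposing at most $d$ vertices, and a sufficiently large frame avoiding $T$. Suppose that $G$ is bipartite or the frame is odd. Then one finds in polynomial time either a solution, or two sets $Z_1,Z_2\subseteq V\setminus T$ such that:*

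- *both contain $\langle J\rangle$ for a set $J$ that misses only boundedly many nodes, in terms of $k$ and $d$;*
- *a matching exposing $d'$ vertices has at most $4k+d'$ edges in each $\delta(Z_i)$;*
- *every solution has weight less than $2k$ on $\delta(Z_1)$ or on $\delta(Z_2)$.*

*Proof.* Choose many disjoint blocks of nodes, their number and size depending only on $k$ and $d$. Each contains a board $\Gamma_j$ as in Lemma 4.4, with a large set $P$ of ports. The ports are paired by node-disjoint *ears* within the block. An ear is a lifted path of three arcs from a tail port to a head port, through two nodes outside the board. Put $R=V\setminus(T\cup\Gamma_j)$.

Suppose that $A[R\cup T,R\cup P]$ has independent rows, and that its columns $R$ are independent. Extend $R$ to a column basis $R\cup P'$. By Theorem 2.2, there are disjoint paths from $T$ to $P'$ such that the rest of $R$ has a perfect matching.

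We complete these paths to a solution by Lemma 4.4. If $G$ is bipartite, the heads and the tails lie in opposite colour classes. Comparing colour counts with an existing solution shows that $P'$ has $k$ of each, and the parities are automatically correct. If the frame is odd, comparing vertex counts modulo two gives the parity condition of Lemma 4.4.

We may thus assume that one of the two independence conditions fails for every $j$. We claim that there is then a vector $\varphi_j\ne0$ on $R\cup T$ such that $\varphi_jA$ vanishes on $R$, and $\varphi_j$ vanishes on $\langle J\rangle$ for a set $J$ missing boundedly many nodes.

Consider a barrier of surplus $\sigma$ whose members contain no terminals. Let $V_T$ be the union of the components that meet $T$. Each member $C$ of $\mathcal O$ contributes a kernel vector of the odd skew-symmetric matrix $A[C,C]$. The set $V_T$ has $|T\setminus X|$ more rows than non-terminal columns. The columns in $X\setminus T$ impose at most $|X\setminus T|$ equations. So the vectors $\varphi$ on $V_T\cup\bigcup\mathcal O$ with $\varphi A=0$ on $R$ form a space of dimension at least $2k-\sigma$. Those on $\bigcup\mathcal O$ alone form a space of dimension at least $-\sigma$.

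*Dependent rows.* In this case a barrier of $G[R\cup T\cup P]$ with surplus less than $2k$ separates $T$ from $P$. Removing the ports gives a barrier of $G-\Gamma_j$. Its surplus is at least $-d$, so $X$ contains at most $2k+d$ ports.

An ear that has no guard and whose ports are not in $X$ avoids $X$. Otherwise, by Observation 4.1, one of its ports would be adjacent to a member of $\mathcal O$. Many ears therefore lie in components that meet $P$, and so lie outside the zone. By Lemma 4.2 there is a principal component, and it contains the middle arc of such an ear. It thus avoids $V_T\cup\bigcup\mathcal O$, and the dimension count gives $\varphi_j$.

*Dependent columns.* In this case $G-\Gamma_j$ has a barrier of negative surplus whose members avoid $T$. Suppose that it has a principal component $K$. If $K\notin\mathcal O$, take $\varphi_j$ on $\bigcup\mathcal O$. If $K\in\mathcal O$, remove it from $\mathcal O$ and take $\varphi_j$ on $V_T\cup\bigcup\mathcal O$. By Lemma 4.2, this settles odd frames.

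If $G$ is bipartite, Hall's theorem lets us take for $\mathcal O$ the vertices of a set $S\subseteq R$ in one colour class $V_2$, and for $X$ their neighbours in $G-\Gamma_j$. Suppose that this barrier splits the frame. Then the unspoiled part of the frame lies in $S\cup X$, and so avoids $S'=(R\cup T)\setminus(V_2\cup X)$. Solvability gives $|(R\cup T)\setminus V_2|=|R\cap V_2|+k$. Hence $S'$ is larger than $(R\cap V_2)\setminus S$, which contains all its neighbours in $R$. We can therefore take $\varphi_j$ on $S'$. This proves the claim.

Each $\varphi_j$ is nonzero on boundedly many boards. So we can select $2k+d+1$ boards such that all their vectors vanish on their union $\Gamma$. The Tutte matrix of $G-\Gamma$ has nullity at most $d$. Hence the selected vectors lie in a space of dimension at most $2k+d$, and they satisfy a linear relation.

Let $\varphi_j$ occur in this relation. For $i\ne j$, the vector $\varphi_iA$ vanishes on $\Gamma_j$, so $\varphi_jA$ vanishes there too. Thus $\varphi_jA$ vanishes on all of $V\setminus T$.

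Let $P^*$ be the vertex set of a large $\langle J\rangle$ on which $\varphi_j$ vanishes. The rows of $A[V\setminus P^*,V\setminus T]$ are dependent. By Theorem 2.2, a barrier of $G$ itself with surplus less than $2k$ separates $T$ from $P^*$. Its members avoid $P^*$, so by Lemma 4.2 it has a principal component $K$. This component meets $P^*$ and hence avoids $T$.

Put $Z_1=V(K)$ and $Z_2=V\setminus(V_T\cup T)$. For any solution, counting weights at $X$ gives
$$\operatorname{wt}\delta(Z_1)+\operatorname{wt}\delta(V_T)+|T\cap X|\le2|X|-2|\mathcal O|<4k .$$
This proves the third property. The first holds by construction, and the second follows from (1). $\square$

We now combine these lemmas to replace a large part of the graph by a few paths.

**Proposition 4.6.** *For every $k$ there are $t$ and $c$ with the following property. Consider an instance with $k$ pairs, a matching $M$ exposing at most $k$ vertices, and an anchored frame of order $t$ in $G[V(M)]$. One can compute in polynomial time a list of instances, each with $k$ pairs and at most $n-\sqrt n+c$ vertices, such that the given instance is solvable exactly when one of them is.*

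*Proof.* We describe the branch that guesses boundedly many facts about a solution $Q$ correctly. A branch in which any step fails is dropped. Apply Lemma 4.3. If it gives an odd frame, we discard nodes so as to avoid $T$ and continue with the given instance.

Otherwise it gives a barrier $(X,\mathcal O)$, and we pass to a bipartite instance. Call a member of $\mathcal O$ *regular* if it is normal, has no terminal, and is left by weight exactly two in $Q$. Counting weights at $X$ shows that only boundedly many members are not regular. It also shows that only boundedly many edges of $Q$ at $X$ fail to join $X\setminus T$ to a regular member. Guess these members, and these edges with their weights.

Form the bipartite graph between $X\setminus T$ and the contracted regular members. Delete the ends of the guessed edges of weight two. For each end in this graph of a guessed edge of weight one, add a pendant terminal. Guess how $Q$ pairs the new terminals.

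The new instance is solvable, and each of its solutions combines with the rest of $Q$ to a solution in $G$. Indeed, any two vertices of a factor-critical graph are joined by a conformal path of even length, and $Q$ also traverses regular members in paths of even length.

To obtain a frame in the new graph, take two large sets of node-disjoint arcs. For each pair of arcs, one from each set, take the lifted cycle on their four nodes. By Lemma 4.2, after discarding boundedly many nodes these cycles avoid all removed vertices, and disjoint cycles meet different members of $\mathcal O$. They therefore contract to a web for the matching induced by $M$. Lemma 3.4 gives a frame.

In both cases we now apply Lemma 4.5. If it returns two sets, guess one, say $Z_i$, that $Q$ leaves with weight less than the number of terminals. Guess the edges of $Q$ in $\delta(Z_i)$, and restrict the instance to $Z_i$ as above, with a guessed pairing and guessed parities. The number of terminals drops, boundedly many more vertices become exposed, and the frame loses boundedly many nodes.

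After boundedly many rounds we find a solution of the current instance. If no terminals remain, this is just a perfect matching. Let $Z$ be the set of original vertices represented by the non-terminals of this final instance.

By (1) and Lemma 4.5, every matching of $G$ exposing at most $k$ vertices has a bounded number $c'$ of edges in $\delta(Z)$. If the frame is large enough, $Z$ meets $2c'+2$ node-disjoint lifted cycles of the original frame. In the bipartite case this uses the last assertion of Lemma 3.4. Since the original frame is anchored, $|Z|\ge\sqrt{n-k}$.

The constants can be chosen in this order. The bounds of the odd case depend only on $k$, and they determine $a$ in Lemma 4.3. The bounds of the bipartite case depend only on $k$ and $a$, and they determine $t$.

Delete the vertices of $Z$ that are covered by the constructed matching, and all edges at $Z$ that are not on the constructed paths. The result is a conformal subgraph of $G$, so every solution in it extends to $G$. On the correct branch it has a solution.

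The remaining vertices of $Z$ have degree two and form boundedly many paths. Shortening such a path by two edges does not affect solvability, so we can reduce each to bounded length. We output the result if it has the required size. $\square$

### 4.3 The Algorithm

**Theorem 4.7.** *For every fixed $k$, the conformal linkage problem with $k$ pairs can be decided in deterministic time $2^{O(\sqrt n\log^4n)}$.*

*Proof.* Instances of bounded size are solved directly. Otherwise compute a maximum matching $M$. If it exposes more than $k$ vertices, there is no solution. Apply Theorem 3.5 to $G[V(M)]$, with $t$ from Proposition 4.6.

If we obtain a frame, we apply Proposition 4.6 and recurse. The recursion has depth $O(\sqrt n)$ and polynomial branching, so it makes $n^{O(\sqrt n)}$ calls.

If we obtain a decomposition, attach the exposed vertices to it as leaves and root it. The edges of a solution form the union of two matchings, each exposing at most $2k$ vertices. So a solution has at most $w=O(\sqrt n\log^3n)$ edges in each cut.

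We use dynamic programming. A state at a cut records at most $w$ crossing edges and their weights. It also records how the paths below the cut pair up the terminals and the edges of weight one, and the parities of these paths. There are $n^{O(w)}$ states. Two states are merged by checking that they agree on their common edges and that concatenating their paths creates no cycle. The total time is $n^{O(w)}$. $\square$

Our main theorem follows.

**Theorem 4.8.** *For every fixed graph $H$, one can decide in deterministic time $2^{O(\sqrt n\log^4n)}$ whether a graph on $n$ vertices contains $H$ as a matching minor. The same holds for conformal minors.*

*Proof.* For a conformal minor, guess the images of the vertices of $H$ and the first and last edge of each subdividing path. Delete these images. What remains is a conformal linkage problem with at most $|E(H)|$ paths of odd length, and Theorem 4.7 applies.

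For a matching minor, let $G_0$ be a minimal conformal subgraph that reduces to $H$ by bicontractions. No bicontraction discards an edge, since that edge could have been deleted from $G_0$. No bicontracted vertex has a neighbour of degree one, since the preimages of the two vertices together have a perfect matching and could have been deleted from $G_0$.

Each bicontraction therefore preserves the number of components, the number of vertices of degree at most one, and the sum $\sum_v\max(\deg v-2,0)$. So $G_0$ is a subdivision of a multigraph whose size is bounded in terms of $H$.

Consider all such subdivisions that reduce to $H$. Dickson's lemma, applied to their vectors of path lengths with fixed parities, shows that they are all bisubdivisions of finitely many of them. Conversely, every bisubdivision of one of these finitely many graphs reduces to $H$. It suffices to test each of them as a conformal minor. $\square$
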